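# Tetrahedron and 3D reflection equations for the square quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue, Kuniba and Terashima derived Sergeev's solution $R$ of the tetrahedron equation from the quantum cluster algebra of the square quiver. We extend their theorem to wiring diagrams bounded by a wall. We construct a unitary operator $K$ containing eight quantum dilogarithms, and prove that $R$ and $K$ define a path-independent operator between any two reduced words of an element of the Weyl group of type $B_n$. In particular, $(R,K)$ solves the 3D reflection equation with twelve independent spectral parameters. The pentagon identity is the only property of the dilogarithm that is used.

## 1. Introduction

The tetrahedron equation [Z] and the 3D reflection equation [IsK] govern integrability in three dimensions, in the bulk and at a boundary. Setting $\bar R_{ijk}=R_{kji}^{-1}$, we write them as

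$$R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124},\tag{1.1}$$

$$R_{456}\bar R_{489}K_{3579}R_{269}\bar R_{258}K_{1678}K_{1234}=K_{1234}K_{1678}R_{258}\bar R_{269}K_{3579}R_{489}\bar R_{456}.\tag{1.2}$$

They compare two ways of reversing a reduced word of the longest element in type $A_3$ and $B_3$, respectively. Equation (1.2) is often written for operators with $\bar R=R$. We do not impose this symmetry.

Following the cluster algebra approach of [SY], the paper [IKT1] proved (1.1) for an operator attached to the square quiver. It identified that operator with Sergeev's $R$ matrix [S], which underlies the Zamolodchikov–Bazhanov–Baxter model [BB]. A different solution was then obtained from the symmetric butterfly quiver [IKSTY], and Sergeev's solution was extended to dilogarithms on locally compact abelian groups [BKMS].

Much less is known at a boundary. There are solutions from quantized coordinate rings [KO], set-theoretical solutions [Y], and solutions from the Fock–Goncharov quiver [IKT2]. The closest work is [IK], which treats the symmetric butterfly quiver in formal series, under linear constraints on the parameters. We know of no earlier boundary operator for Sergeev's $R$.

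The aim of this paper is to construct one. It acts on $L^2(\mathbb R)^{\otimes4}$ and has the shape

$$K=\Psi^{-1}\,\Theta\,\Theta^{-1}\,\Theta\,\Theta^{-1}\,\Psi\,\Psi\,\Psi\;P^K .$$

Here each $\Psi$ is a quantum dilogarithm, each $\Theta$ is a quantum dilogarithm times a translation, and $P^K$ is a Gaussian operator. See (3.3) and (4.1) for the formulas. Our main result, Theorem 4.2, says that all compositions of $R^{\pm1}$ and $K^{\pm1}$ between two reduced words of type $B_n$ agree exactly, as unitary operators. Its type $A_3$ case is the main theorem of [IKT1] in the modular double setting. Its type $B_3$ case is (1.2).

The square quiver cannot be folded along a wall, because a reflection reverses its arrows. Instead we write a crossing at level $i$ as a pair of letters $E_iF_{i+1}$ in a double word. We write a reflection as $E_nE_{n+1}$ followed by the diagram automorphism of $D_{n+1}$. The shift in the first rule and the asymmetry in the second are what make the construction work.

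The tools are borrowed. Double words and their mutations come from [FZ, FG], and were related to the tetrahedron equation in [GSZ]. Our rule for braid moves is a linear branch of Lusztig's transformation [L], and amounts to a choice of signs in the sense of [Ke]. Tits' lemma was applied to quantum mutations along reduced words by Ip [Ip].

Section 2 proves a coherence theorem for double words. Section 3 applies it to wiring diagrams with a wall. Section 4 constructs $R$ and $K$ and proves the main theorem. Section 5 treats other quantum dilogarithms, including the compact one used in [IKT1]. Section 6 concludes.

## 2. Quantum dilogarithm and double words

### 2.1. Quantum dilogarithm

On $L^2(\mathbb R^N)$ let $x_k$ be the coordinates and $p_k=\frac1{2\pi i}\partial/\partial x_k$. A *form* is a real linear combination of these operators. Define a skew bracket on forms by $[y,y']=\frac{i}{2\pi}\langle y,y'\rangle$, so that $\langle x_k,p_l\rangle=\delta_{kl}$. For any form $\ell$,

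$$e^{2\pi i\ell}\,y\,e^{-2\pi i\ell}=y-\langle\ell,y\rangle .$$

Put $\Psi=\Phi_{\mathsf b}^{-1}$, where

$$\Phi_{\mathsf b}(z)=\exp\Bigl(\frac14\int_{\mathbb R+i0}\frac{e^{-2izt}}{\sinh(\mathsf bt)\sinh(t/\mathsf b)}\frac{dt}{t}\Bigr)$$

and either $\mathsf b>0$, or $|\mathsf b|=1$ with $\operatorname{Re}\mathsf b>0$. Then $|\Psi|=1$ on $\mathbb R$, so each $\Psi(y)$ is unitary. We have

$$\Psi(y)\Psi(y')=\Psi(y')\Psi(y)\qquad\text{if }\langle y,y'\rangle=0,\tag{2.1}$$

$$\Psi(y)\Psi(y')=\Psi(y')\Psi(y+y')\Psi(y)\qquad\text{if }\langle y,y'\rangle=1.\tag{2.2}$$

The second relation is the pentagon identity [FKV]. It holds for every such pair by the Stone–von Neumann theorem.

### 2.2. Labelled double words

Fix $n\ge2$. The root system $D_{n+1}$ has simple roots $\alpha_i=e_i-e_{i+1}$ for $i\le n$ and $\alpha_{n+1}=e_n+e_{n+1}$. Orient its Dynkin diagram by

$$1\to2\to\cdots\to n-1,\qquad n-1\to n,\qquad n-1\to n+1 .$$

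A *double word* is a reduced word in $W(D_{n+1})\times W(D_{n+1})$. The generators of the two factors are denoted $E_i$ and $F_i$, and $i$ is the *row* of the letter.

Attach a form $z_k$, called a *label*, to the $k$-th letter. Let $i_k$ be its row, and put $\eta_k=1$ for an $E$ and $\eta_k=-1$ for an $F$. Given a skew-symmetric matrix $\omega$, call the labelling *admissible* if

$$\langle z_k,z_l\rangle=\tfrac12\eta_k(\alpha_{i_k},\alpha_{i_l})+\omega_{i_ki_l}\qquad(k<l).\tag{2.3}$$

Let $k<l$ be two $E$-letters in row $j$, and put $y=z_l-z_k$. Then (2.3) gives

$$\langle y,z\rangle=\begin{cases}-1& z=z_k\text{ or }z_l,\\ -(\alpha_i,\alpha_j)& z\text{ labels a letter }E_i\text{ between them},\\ 0&z\text{ labels any other letter.}\end{cases}\tag{2.4}$$

We lift the Coxeter moves to labelled words and give each a *weight*. In (M2) and (M3) we assume $i\to j$.

| | Move | Weight |
|---|---|---|
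| (M0) | exchange adjacent commuting letters of different rows, with their labels | $1$ |
| (M1) | $E_i(a)F_i(b)\to F_i(b)E_i(a)$ | $\Psi(b-a)$ |
| (M2) | $E_j(z_1)E_i(z_2)E_j(z_3)\to E_i(z_2)E_j(z_3)E_i(z_1+z_2-z_3)$ | $\Psi(z_3-z_1)$ |
| (M3) | $F_j(z_1)F_i(z_2)F_j(z_3)\to F_i(z_2)F_j(z_3)F_i(z_1+z_2-z_3)$ | $\Psi(z_1-z_3)^{-1}$ |

An inverse move has the inverse weight. The weight of a path is the product of the weights of its moves, from left to right. Moves (M1)–(M3) are mutations of the quiver of the double word, although we shall not need this.

Relations (2.1)–(2.3) and the table are invariant under the duality

$$E\leftrightarrow F,\qquad z\mapsto-z,\qquad\langle\,,\rangle\mapsto-\langle\,,\rangle,\qquad\omega\mapsto-\omega,\qquad\Psi\mapsto\Psi^{-1}.\tag{2.5}$$

The moves preserve admissibility. For (M0) and (M1), the right side of (2.3) changes sign when the two letters are exchanged. For (M2), the new label is $z_2-y$ with $y=z_3-z_1$. By (2.4),

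$$\langle z_2,z_2-y\rangle=1,\qquad\langle z_3,z_2-y\rangle=-\tfrac12+\omega_{ji},$$

and $y$ has zero bracket with the labels outside the triple. The case (M3) follows by duality.

### 2.3. Coherence

We use the following lemma of Tits [T]; see also [Ro, Theorem 2.17] and [EW].

**Lemma 2.1.** *Consider the graph of reduced words of an element of a Coxeter group, with Coxeter moves as edges. Up to backtracking, every closed path is a product of conjugates of cycles of two kinds:*

1. *squares formed by two moves at disjoint positions;*
2. *for a finite parabolic subgroup of rank three, the Zamolodchikov cycle of reduced words of its longest element, performed on a consecutive subword.*

**Theorem 2.2.** *Let $\Psi$ be any map from forms to a group that satisfies (2.1) and (2.2). Suppose two paths start at the same admissible labelled word and end at the same underlying double word. Then they have the same final labels and the same weight.*

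*Proof.* It suffices to check the cycles of Lemma 2.1.

*Disjoint moves.* The argument of each weight is a difference of two labels in one row. By (2.3), such differences from disjoint blocks have zero bracket. Hence the weights commute.

*Type $A_1^3$.* The labels are only permuted. At most one pair among the three letters shares a row, so both halves of the hexagon have the same weight.

*Type $A_2\times A_1$.* By duality we may start from $E_j(z_1)E_i(z_2)E_j(z_3)$ followed by a letter that commutes with these. We move that letter to the left either after or before performing (M2). The final labels agree. The weights obviously agree unless the letter is $F_j(b)$ or $F_i(b)$. With $y=z_3-z_1$, these two cases require

$$\Psi(y)\Psi(b-z_3)=\Psi(b-z_3)\Psi(b-z_1)\Psi(y),$$

$$\Psi(y)\Psi(b-z_2+y)\Psi(b-z_2)=\Psi(b-z_2)\Psi(y).$$

Both are (2.2), because (2.4) gives $\langle y,b-z_3\rangle=\langle b-z_2,y\rangle=1$.

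*Type $A_3$.* By duality all letters are $E$'s, and we write $i(z)$ for $E_i(z)$. Two orientations occur.

(a) The orientation is $1\to2\to3$. Start from $3(a)\,2(b)\,3(c)\,1(d)\,2(e)\,3(f)$. Each half of the cycle consists of four moves (M2), together with moves (M0). Both halves end at

$$1(d)\,2(e)\,3(f)\,1(b+d-e)\,2(c+e-f)\,1(a+b-c+d-e).$$

With $X=c-a$, $Y=e-b$ and $Z=f-c$, the two weights are

$$\Psi(X)\Psi(X+Y)\Psi(Z)\Psi(Y)\qquad\text{and}\qquad\Psi(Z)\Psi(Y)\Psi(X+Z)\Psi(X).$$

By (2.4), $\langle Y,X\rangle=\langle X,Z\rangle=\langle Z,Y\rangle=1$. So the first weight equals

$$\Psi(X)\Psi(Z)\Psi(X+Y)\Psi(Y)=\Psi(Z)\Psi(X+Z)\Psi(X)\Psi(X+Y)\Psi(Y)=\Psi(Z)\Psi(X+Z)\Psi(Y)\Psi(X).$$

This is the second weight, since $\langle X+Z,Y\rangle=0$. The identity is a known one; see [BV].

(b) The orientation is $2\leftarrow1\to3$. Put $X=c-a$, $X'=c'-a'$ and $Z=X+X'+d-b$. One half of the cycle is

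$$\begin{aligned}&3(a')\,2(a)\,1(b)\,2(c)\,3(c')\,1(d)\\ \to\;&3(a')\,1(b)\,2(c)\,1(b-X)\,3(c')\,1(d)\\ \to\;&3(a')\,1(b)\,3(a'+Z)\,2(c)\,1(b-X)\,3(c')\\ \to\;&1(b)\,3(a'+Z)\,1(b-Z)\,2(c)\,1(b-X)\,3(c')\\ \to\;&1(b)\,3(a'+Z)\,2(a+Z)\,1(b-Z)\,2(c)\,3(c').\end{aligned}\tag{2.6}$$

The other half is obtained by exchanging rows 2 and 3, together with primed and unprimed labels. Up to (M0), the last word in (2.6) is invariant under this exchange.

By (2.4), $\langle X,X'\rangle=0$ and $\langle Z,X\rangle=\langle Z,X'\rangle=1$. The weight of (2.6) is therefore

$$\Psi(X)\Psi(X'-Z)^{-1}\Psi(Z)\Psi(X-Z)^{-1}=\Psi(X)\Psi(X')\Psi(Z)\Psi(X'-Z)^{-1}\Psi(X-Z)^{-1}.$$

The right side is symmetric in $X$ and $X'$, because $\langle X,X'\rangle=\langle X-Z,X'-Z\rangle=0$. ∎

### 2.4. Spectral parameters

Assume now that the labels are a basis of the space of forms. The moves preserve this property. Give each $E$-letter a real parameter. Move (M2) reverses the order of its three parameters, and in the other moves the parameters travel with their letters. Write $\lambda_{ij}=\lambda_i-\lambda_j$, and set

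$$\Theta(y;\lambda_1,\lambda_2,\lambda_3)=e^{\pi i\lambda_{13}\lambda_{23}}\,\Psi(y+\lambda_{13})\,e^{2\pi i\lambda_{23}y}.$$

We define *dressed weights* as follows.

- For (M1) it is $\Psi(b-a+\lambda)$, where $\lambda$ is the parameter of $E_i(a)$.
- For (M2) with initial parameters $\lambda_1,\lambda_2,\lambda_3$ it is $\Theta(z_3-z_1;\lambda_1,\lambda_2,\lambda_3)$.
- For (M0) and (M3) it is the weight.

**Lemma 2.3.** *If the two paths of Theorem 2.2 also end with the same placement of parameters, then their dressed weights agree.*

*Proof.* Let $\ell$ be the unique form whose bracket with each $E$-label is the parameter of that letter, and whose bracket with each $F$-label is zero. Put $T=e^{2\pi i\ell}$.

We claim that a move of weight $W$ has dressed weight $TWT'^{-1}$, where $T'$ belongs to the word after the move. For (M0), (M1) and (M3) this is clear, since $\ell'=\ell$.

For (M2), put $y=z_3-z_1$. Then (2.4) gives $\ell'=\ell-\lambda_{23}y$, and $\langle\ell,y\rangle=-\lambda_{13}$. Hence

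$$T\Psi(y)T^{-1}=\Psi(y+\lambda_{13}),\qquad TT'^{-1}=e^{\pi i\lambda_{13}\lambda_{23}}e^{2\pi i\lambda_{23}y},$$

which proves the claim. A path of weight $W$ thus has dressed weight $T_{\rm start}WT_{\rm end}^{-1}$, and Theorem 2.2 applies. ∎

## 3. Cluster transformations for $R$ and $K$

### 3.1. Wiring diagram with a wall

The group $W(B_n)$ acts on $\mathbb R^n$. Its generator $s_i$ exchanges $e_i$ and $e_{i+1}$ for $i<n$, and $s_n$ changes the sign of $e_n$. A reduced word $\mathbf s$ is a diagram of $n$ wires above a wall. A letter $i<n$ is a crossing at level $i$ from the top, which we call a *bulk site*. The letter $n$ is a reflection, which we call a *wall site*.

As usual, sites are indexed by the positive roots associated with the letters. A Coxeter move then reverses the order of the sites it involves. Each site carries a pair $(x,p)$ and a parameter $\lambda$. A wall site carries a second parameter $\lambda'$.

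We build a labelled double word $\mathbf D(\mathbf s)$ by reading $\mathbf s$ from left to right. We keep track of forms $h_1,\dots,h_{n+1}$, initially zero. We also keep a pair $(m,m')$, initially $(n,n+1)$, whose entries are exchanged after each wall site.

| Level | Letters appended | Increments of $h$ |
|---|---|---|
| $i\le n-2$ | $E_i(h_i+x)\,F_{i+1}(h_{i+1}+x-p)$ | $\Delta h_i=p,\ \ \Delta h_{i+1}=-p$ |
| $n-1$ | $E_{n-1}(h_{n-1}+x)\,F_m(h_m+x-p)$ | $\Delta h_{n-1}=p,\ \ \Delta h_n=\Delta h_{n+1}=-p$ |
| $n$ | $E_m(h_m+x)\,E_{m'}(h_{m'}+x-p)$ | $\Delta h_m=p,\ \ \Delta h_{m'}=2x-p$ |

The first letter of a site gets the parameter $\lambda$. The second letter of a wall site gets $\lambda'$.

To recognize the square quiver, put $u=p-x$ and $w=-x$, and subtract from each $E$-label its parameter. Consider the differences of consecutive labels in a row. A bulk site contributes $-w-\lambda$ and $u+\lambda$ to the two adjacent differences in its upper row, and $-u$ and $w$ to those in its lower row. This is the parametrization of the logarithms of the Y-variables in [IKT1, Section 4.1].

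**Lemma 3.1.** *$\mathbf D(\mathbf s)$ is a double word, and its labels are a basis of the lattice of integral forms. The labelling is admissible for the skew matrix with $\omega_{ij}=-\frac12$ when $i\to j$, $\omega_{n,n+1}=-1$, and $\omega_{ij}=0$ for all other pairs.*

*Proof.* Let $r_i$ be the reflection in $\alpha_i$, and let $\sigma$ be the sign change of $e_{n+1}$. Then $\sigma$ exchanges $\alpha_n$ and $\alpha_{n+1}$, and $r_nr_{n+1}\sigma$ is the sign change of $e_n$.

Let $v\in W(B_n)$ be the product of the letters before a given site. The product of the preceding $E$-letters is $v$ if $m=n$, and $v\sigma$ otherwise. So the $E$-letters of the site have the root $v(e_i-e_{i+1})$ in the bulk, and the roots $v(e_n)\mp e_{n+1}$ at the wall. These are positive because $\mathbf s$ is reduced. Hence the $E$-subword is reduced. The same argument, applied to the copy of $W(B_n)$ generated by $r_2,\dots,r_n,\sigma$, shows that the $F$-subword is reduced.

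The labels are a basis by triangularity.

For admissibility, note that $\langle p,2x-p\rangle=-2$. Thus $\langle h_n,h_{n+1}\rangle$ is $0$ if $m=n$ and $-2$ otherwise, and all other pairs $h_i,h_j$ have zero bracket. Before any site, the matrix $\omega^\circ_{ij}=\omega_{ij}-\langle h_i,h_j\rangle$ therefore has $\omega^\circ_{mm'}=-1$ and agrees with $\omega$ on all other pairs.

Let $h_i+\zeta$ be the label of a letter of this site, of type $\eta$ and row $i$. We claim that

$$\langle\zeta,\Delta h_j\rangle=\tfrac12\eta(\alpha_i,\alpha_j)+\omega^\circ_{ij}\qquad\text{for all }j.$$

At a bulk site, for either letter, both sides equal the coefficient of $p$ in $\Delta h_j$. At a wall site both sides vanish for $j\ne m,m'$. For $j=m,m'$ they equal $1,-1$ for the first letter and $1,1$ for the second.

A later label in row $j$ is $h_j+\Delta h_j$ plus variables of later sites. So the claim gives (2.3) for letters of different sites. For the two letters of one site, (2.3) reduces to $\langle x,x-p\rangle=-1$. ∎

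In the next two subsections we take the incoming $h$ to be zero and rename the three rows involved $1,2,3$.

### 3.2. The cubic move

Consider $(i+1,i,i+1)\to(i,i+1,i)$ with $i+1<n$, on sites $1,2,3$. The initial double word is

$$E_2(a_1)F_3(b_1)\,E_1(a_2)F_2(b_2)\,E_2(a_3)F_3(b_3),$$

$$(a_1,a_2,a_3)=(x_1,\ x_2,\ p_1-p_2+x_3),\qquad(b_1,b_2,b_3)=(x_1-p_1,\ p_1+x_2-p_2,\ x_3-p_1-p_3).$$

Move the $F$'s to the right, apply (M2) and (M3), and interleave the letters again. The dressed weight of this path is

$$W^R=\Psi(x_2-x_3+\lambda_3)^{-1}\,\Theta(p_1-p_2+x_3-x_1;\lambda_1,\lambda_2,\lambda_3)\,\Psi(x_1-x_3+p_3)^{-1}\,\Psi(x_2-x_3+\lambda_2).\tag{3.1}$$

The new word has its sites in the order $3,2,1$. The table in Section 3.1 gives it the $E$-labels $(x_3,\ x_2-p_3,\ x_1+p_3)$ and the $F$-labels $(x_3-p_3,\ x_2-p_2,\ x_1-p_1+p_2-p_3)$. The substitution

$$\tau^R:\quad(x_1,x_2,x_3)\mapsto(x_1+x_2-x_3,\ x_3,\ x_2),\qquad(p_1,p_2,p_3)\mapsto(p_1,\ p_1+p_3,\ p_2-p_1)\tag{3.2}$$

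sends these to $(a_2,a_3,a_1+a_2-a_3)$ and $(b_2,b_3,b_1+b_2-b_3)$. Those are the labels at the end of the path.

The substitution also sends the total increment of $h$ for the new word, $(p_1+p_3,\ p_2-p_1-p_3,\ -p_2)$, to that for the old word, $(p_2,\ p_1-p_2+p_3,\ -p_1-p_3)$.

### 3.3. The quartic move

Consider $(n,n-1,n,n-1)\to(n-1,n,n-1,n)$ on sites $1,2,3,4$. Rows $1,2,3$ stand for $n-1,m,m'$. The initial double word is

$$E_2(a)E_3(a')\;E_1(b)F_3(f')\;E_3(c')E_2(c)\;E_1(d)F_2(f),$$

where

$$\begin{aligned}a&=x_1,&a'&=x_1-p_1,\\ b&=x_2,&f'&=2x_1-p_1+x_2-p_2,\\ c'&=2x_1-p_1-p_2+x_3,&c&=p_1-p_2+x_3-p_3,\\ d&=p_2+x_4,&f&=p_1-p_2+2x_3-p_3+x_4-p_4.\end{aligned}$$

The forms in (2.6) become

$$X=p_1-x_1-p_2+x_3-p_3,\qquad X'=x_1+x_3-p_2,\qquad Z=p_1-p_2-p_3-x_2+2x_3+x_4 .$$

Move $F_3$ to the right end and perform (2.6). Then move $F_2$, and afterwards $F_3$, to the left so as to reach

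$$E_1(b)F_2(f)\;E_2(a+Z)E_3(a'+Z)\;E_1(b-Z)F_3(f')\;E_3(c')E_2(c).$$

The parameters end in the order $\lambda_4,\lambda_3,\lambda_3',\lambda_2,\lambda_1,\lambda_1'$, as required for the sites $4,3,2,1$. The dressed weight is

$$\begin{aligned}W^K={}&\Psi(x_2-x_3+\lambda_3)^{-1}\,\Theta(X;\lambda_1,\lambda_2,\lambda_3')\,\Theta(X'-Z;\lambda_4,\lambda_3,\lambda_1)^{-1}\\&\times\Theta(Z;\lambda_1',\lambda_3',\lambda_4)\,\Theta(X-Z;\lambda_3,\lambda_2,\lambda_1')^{-1}\\&\times\Psi(x_3+x_4-p_4+\lambda_1')\,\Psi(x_2-x_1-p_4+\lambda_3)\,\Psi(x_2-x_3+\lambda_1).\end{aligned}\tag{3.3}$$

The table in Section 3.1 gives the new word the following labels, from left to right:

$$\begin{gathered}x_4,\quad x_4-p_4,\quad x_3-p_4,\quad x_3-p_3-p_4,\quad x_2+p_4,\\ 2x_3-p_3-p_4+x_2-p_2,\quad2x_3-p_3-p_2-p_4+x_1,\quad p_3-p_2-p_4+x_1-p_1.\end{gathered}$$

They are sent to $b,\ f,\ a+Z,\ a'+Z,\ b-Z,\ f',\ c',\ c$ by

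$$\tau^K:\quad\begin{aligned}(x_1,x_2,x_3,x_4)&\mapsto(x_3-p_4,\ x_2-p_4,\ x_1+p_4,\ x_2),\\(p_1,p_2,p_3,p_4)&\mapsto(p_3-2p_4,\ p_2+Z,\ p_1,\ p_4-Z).\end{aligned}\tag{3.4}$$

Put $t=p_2+p_4$, $g=p_1+2x_3-p_3$ and $g'=p_3+2x_1-p_1$. The total increment of $h$ is $(t,\ g-t,\ g'-t)$ for the old word and $(t,\ g'-t,\ g-t)$ for the new one. The map $\tau^K$ fixes $t$ and exchanges $g$ with $g'$, so it matches the increments.

### 3.4. Moves inside a longer word

For a commutation move set $W=1$ and $\tau=\mathrm{id}$. For the other two moves use (3.1)–(3.4), with $\tau$ fixing the variables of all other sites.

**Lemma 3.2.** *For every Coxeter move $\mathbf s\to\mathbf s'$ there is a path from $\mathbf D(\mathbf s)$ to $\tau\mathbf D(\mathbf s')$, parameters included, whose dressed weight is $W$.*

*Proof.* Two commuting sites involve disjoint rows. Their letters can be exchanged by (M0), and no label changes.

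For the other two moves, a nonzero incoming $h$ adds $h_j$ to every label of the block in row $j$. The moves (M0)–(M3) commute with such shifts, and their weights do not change. Since $\tau$ fixes the incoming $h$, the computations above remain valid.

Labels to the left of the block are fixed by $\tau$. Labels to its right are matched by $\tau$, because the total increments of $h$ are matched. In a cubic move with $i+2=n$, rows $n$ and $n+1$ receive the same increment, so this holds for both. ∎

## 4. Realization in terms of unitary operators

### 4.1. Monomial parts

Let $\rho_{13}$ exchange sites 1 and 3. Define

$$\begin{gathered}(P^R\psi)(x_1,x_2,x_3)=\psi(x_1+x_2-x_3,\,x_3,\,x_2),\qquad P^K=G\,\rho_{13}\,J,\\ G=e^{2\pi i\,p_4(p_1+2x_3-p_3)},\qquad(J\psi)(x_2,x_4)=\int e^{2\pi i(x_4-x_2)(x_2-t)}\psi(t,x_2)\,dt .\end{gathered}\tag{4.1}$$

When $p_1,x_3,p_4$ are taken as coordinates,

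$$G\psi=e^{2\pi i\,p_4(p_1+2x_3-p_4)}\,\psi(p_1,\,x_3-p_4,\,p_4).$$

So $P^R$ and $P^K$ are composed of Fourier transforms, unimodular changes of variables, and multiplications by $e^{\pm2\pi ix_kx_l}$. They are unitary and act on tempered distributions. For a commutation move put $P=1$.

Knowing $\operatorname{Ad}P$ determines a product of such operators only up to a scalar. To fix the scalar we use a distribution $\Omega_{\mathbf s}$, defined as a tensor product over the sites. Its factor is the constant function $1$ at a crossing whose descending wire has already been reflected. At every other site its factor is $\delta(x)$.

**Lemma 4.1.** *For every Coxeter move $\mathbf s\to\mathbf s'$ we have $PyP^{-1}=\tau(y)$ for all forms $y$, and $P\,\Omega_{\mathbf s'}=\Omega_{\mathbf s}$.*

*Proof.* The first assertion is immediate for $P^R$. Differentiating under the integral shows that $\operatorname{Ad}J$ fixes $p_2+p_4$ and acts by

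$$x_2\mapsto x_2-p_4,\qquad x_4\mapsto x_2,\qquad p_2\mapsto x_4-x_2.$$

The map $\operatorname{Ad}G$ acts by

$$x_1\mapsto x_1+p_4,\qquad x_3\mapsto x_3-p_4,\qquad p_3\mapsto p_3-2p_4,\qquad x_4\mapsto x_4+p_1+2x_3-p_3,$$

and fixes the remaining variables. Composing these with $\rho_{13}$ gives (3.4).

For the second assertion, only the sites of the move matter, and commutation moves are trivial. The root of each site is positive, which has two consequences. Each wire is reflected at most once. If the descending wire at a crossing has been reflected, then so has the ascending one.

In a cubic move, before and after, the middle wire descends at site 1 and the top wire descends at sites 2 and 3. The local factor of $\Omega$ is thus the same for both words. It is $\delta\otimes\delta\otimes\delta$, $1\otimes\delta\otimes\delta$ or $1\otimes1\otimes1$, and $P^R$ fixes each of these.

In a quartic move both wires are reflected inside the block, so neither was reflected earlier. The local factor is $\delta^{\otimes4}$ for $\mathbf s'$ and $\delta\otimes\delta\otimes\delta\otimes1$ for $\mathbf s$. Now $J(\delta\otimes\delta)=\delta\otimes1$. The operator $G$ acts trivially on the result, because $p_4$ vanishes on it. ∎

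### 4.2. Main theorem

Define

$$R_{123}=W^RP^R,\qquad K_{1234}=W^KP^K .$$

The two middle factors of (3.1) commute. Moving $P^R$ to the left with (3.2), and using $u=p-x$ and $w=-x$, we get

$$\begin{aligned}R_{123}={}&e^{\pi i\lambda_{13}\lambda_{23}}\,\Psi(w_3-w_2+\lambda_3)^{-1}\,\Psi(u_3-w_1)^{-1}\\&\times e^{2\pi i(u_1-w_1)(w_3-w_2)}\rho_{23}\,e^{2\pi i\lambda_{23}(w_1-u_3)}\,\Psi(w_1-u_3+\lambda_{13})\,\Psi(w_2-w_3+\lambda_2).\end{aligned}$$

Apart from the scalar in front, this is the operator $\mathscr R_{123}$ of [IKT1, Section 5.2]. The scalar cancels from (1.1), but it is needed in (1.2).

Attach $R$ to each cubic move and $K$ to each quartic move, acting on the sites involved with their parameters. Attach the inverse operators to the inverse moves, and the identity to commutation moves.

**Theorem 4.2.** *Let $n\ge2$, and let $\mathbf s,\mathbf s'$ be reduced words of the same element of $W(B_n)$. For arbitrary real parameters, the product of the operators along a sequence of Coxeter moves from $\mathbf s$ to $\mathbf s'$, taken from left to right, does not depend on the sequence.*

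*In particular, (1.1) holds on $L^2(\mathbb R^6)$. Equation (1.2) holds on $L^2(\mathbb R^9)$ for all values of $\lambda_1,\dots,\lambda_9,\lambda_1',\lambda_3',\lambda_7'$.*

*Proof.* Write the operator of the $k$-th move as $W_kP_k$, and put $\tau_k=\operatorname{Ad}P_k$. An inverse move also has this form and satisfies Lemmas 3.2 and 4.1, as one sees by reversing the path and applying $\tau^{-1}$. The product equals

$$\bigl[W_1\cdot\tau_1(W_2)\cdots\tau_1\cdots\tau_{r-1}(W_r)\bigr]\;P_1\cdots P_r .$$

By Lemma 3.2, the bracket is the dressed weight of a path from $\mathbf D(\mathbf s)$ to $\tau_1\cdots\tau_r\mathbf D(\mathbf s')$. The underlying double word and the parameters at the end of this path depend only on $\mathbf s'$. By Lemma 3.1, Theorem 2.2 and Lemma 2.3, the bracket and the final labels are independent of the sequence.

The labels of $\mathbf D(\mathbf s')$ are a basis, so $\tau_1\cdots\tau_r$ is also independent of the sequence. By irreducibility of the Schrödinger representation, two sequences give products $P_1\cdots P_r$ that differ by a scalar. Both send $\Omega_{\mathbf s'}$ to $\Omega_{\mathbf s}\ne0$, so the scalar is $1$.

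For (1.1), take $n=4$ and the word $323123$, with its sites numbered $1,2,4,3,5,6$. For (1.2), take $n=3$ and the word $323212321$, with its sites numbered $1,\dots,9$. Suppressing commutation moves, the two sides of (1.2) are the sequences

$$\begin{aligned}323212321&\to323121321\to321323212\to321232312\to312132312\\&\to132321232\to123231232\to123212323,\\[2pt] 323212321&\to232312321\to232123231\to231213231\to213232123\\&\to212323123\to121323123\to123212323.\end{aligned}$$

This completes the proof. ∎

## 5. Other quantum dilogarithms

### 5.1. Locally compact abelian groups

We adopt the setting of [AK, BKMS]. Let $\mathcal S$ be a locally compact abelian group with a continuous even function $\gamma:\mathcal S\to U(1)$. Assume that $\chi(s,t)=\gamma(s+t)/\gamma(s)\gamma(t)$ is a bicharacter identifying $\mathcal S$ with its dual, and use the self-dual Haar measure.

For an integral form $y=\mathbf m\cdot x+\mathbf n\cdot p$, define a representation of $\mathcal S$ on $L^2(\mathcal S^N)$ by

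$$(U_y(t)\psi)(x)=\gamma(t)^{\mathbf m\cdot\mathbf n}\,\chi(t,\mathbf m\cdot x)\,\psi(x+\mathbf nt).$$

Its spectral measure defines $\Psi(y+\lambda)$ for any Borel function $\Psi:\mathcal S\to U(1)$ and any $\lambda\in\mathcal S$. Assume that (2.2) holds for $(y,y')=(x,p)$. Inverses of the unimodular quantum dilogarithms of [AK, BKMS] have this property.

In (4.1) and in the coordinate formula for $G$, replace $e^{2\pi ist}$ by $\chi(s,t)$. For parameters $\lambda_k=2\mu_k$, set

$$\Theta(y;\lambda_1,\lambda_2,\lambda_3)=\chi(\mu_1-\mu_3,\,\mu_2-\mu_3)^2\,\Psi(y+\lambda_{13})\,U_y(\lambda_{23}).$$

**Theorem 5.1.** *Theorem 4.2 holds on $L^2(\mathcal S^N)$ for all parameters in $2\mathcal S$.*

*Proof.* All labels are integral forms, and

$$U_{y+y'}(t)=\gamma(t)^{\langle y,y'\rangle}U_y(t)U_{y'}(t).$$

By the Stone–von Neumann–Mackey theorem, (2.1) and (2.2) hold for all integral forms. So Theorem 2.2 and Section 3 apply.

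In Lemma 2.3, the labels are a basis of a unimodular lattice. Therefore $\ell=2(\xi\cdot x+\xi'\cdot p)$ with $\xi,\xi'\in\mathcal S^N$ given by integral combinations of the $\mu_k$. Take

$$(T\psi)(x)=\chi(\xi,\xi')^2\,\chi(2\xi,x)\,\psi(x+2\xi').$$

These operators obey the same Weyl relations as $e^{2\pi i\ell}$, with $\chi$ in place of the exponential. The computation in Lemma 2.3 then yields the stated $\Theta$.

Fourier transforms, unimodular changes of variables, and multiplications by $\chi(x_k,x_l)^{\pm1}$ conjugate each $U_y$ to some $U_{y'}$. The linear map $y\mapsto y'$ is the same as for $\mathcal S=\mathbb R$. Thus Lemma 4.1 holds, with $\Omega_{\mathbf s}$ a Schwartz–Bruhat distribution. The proof of Theorem 4.2 now applies unchanged. ∎

### 5.2. The compact quantum dilogarithm

Let $q$ be an indeterminate. Let $\mathcal A$ be the skew field of the quantum torus with relations $e^ye^{y'}=q^{\langle y,y'\rangle}e^{y+y'}$, where $y,y'$ are integral forms. Put $\Psi_q(Y)=1/(-qY;q^2)_\infty$. The next statement is the boundary analogue of the dilogarithm identity on which the main theorem of [IKT1] rests.

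**Proposition 5.2.** *In (1.2), set the parameters to zero, move the monomial parts to the right, and replace each $\Psi(y)$ by $\Psi_q(e^y)$. The two resulting products of forty quantum dilogarithms are well-defined formal series, and they are equal.*

The parameters are restored by rescaling the exponentials of the initial $E$-labels, as in Lemma 2.3.

*Proof.* The automorphisms $\operatorname{Ad}\Psi_q(e^y)$ of $\mathcal A$ satisfy (2.1) and (2.2). By Theorem 2.2, the two products induce the same automorphism.

We exhibit a linear functional $\varphi$ that is positive on all eighty arguments. On the labels of $\mathbf D(323212321)$ prescribe:

- $(0,0,2,-3,0,1,6,-5,-5)$ on the $E$-labels of sites $1,\dots,9$, with equal values on the two labels of a wall site;
- $M+(0,0,0,-2,-2,3)$ on the $F$-labels of sites $2,4,5,6,8,9$.

Site by site, a cubic move changes both the $E$-values and the $F$-values by $(z_1,z_2,z_3)\mapsto(z_1+z_2-z_3,z_3,z_2)$. A quartic move keeps the $F$-values and changes the $E$-values by

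$$(a,b,c,d)\mapsto(c,\ b-Z,\ a+Z,\ b),\qquad Z=2(c-a)+d-b.$$

The values of $\varphi$ on the arguments of (M2) are as follows, where a triple lists $(X,\,X-Z,\,Z)$ for a quartic move.

- Left side of (1.2): $4,\ 1,\ (4,3,1),\ 1,\ 3,\ (3,1,2),\ (3,2,1)$.
- Right side of (1.2): $(2,1,1),\ (4,2,2),\ 2,\ 3,\ (3,2,1),\ 1,\ 1$.

On the arguments of (M3) the values are $2,1,1,1$ on each side. On the arguments of (M1) they are positive for large $M$.

Perturb $\varphi$ so that it becomes injective on integral forms and stays positive on these arguments. The series $\sum c_ye^y$ having only finitely many terms below each level of $\varphi$ form a skew field containing $\mathcal A$. Both products belong to it and have constant term $1$. Their ratio commutes with every $e^y$. Since the bracket is nondegenerate, the ratio is a constant, and hence equals $1$. ∎

## 6. Conclusion

The tetrahedron equation for Sergeev's $R$ matrix is the type $A$ part of a coherence theorem of type $B_n$, whose other ingredient is the operator $K$ of (3.3) and (4.1). The theorem holds for unitary operators with unconstrained real parameters. It also holds for every unimodular solution of the pentagon identity on a group $\mathcal S$ as in Section 5.1, with parameters in $2\mathcal S$.

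Two limitations remain. Equation (1.2) contains both $R$ and $\bar R$, and we do not claim a version in which they coincide. We also have not treated cyclic representations at roots of unity, which would be needed for a boundary of the finite-state Zamolodchikov–Bazhanov–Baxter model.
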